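\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\jac}{{\mathbf J}}

\begin{document}

\title[A short solution of the Plateau-Douglas problem]{A short solution of the Plateau-Douglas problem in proper metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fitzi and Wenger proved that, under the Douglas condition, finitely many disjoint rectifiable Jordan curves in a proper metric space with a local quadratic isoperimetric inequality bound an infinitesimally isotropic area minimizer of prescribed genus. We give a short proof of this theorem. Instead of filling short curves, we collapse them by a $1$--Lipschitz map of $\ell^\infty$. This one operation controls both the conformal structure and the boundary values, and one passage to the limit produces the minimizer together with its parametrization. The isoperimetric inequality is not needed.
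\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Given finitely many disjoint Jordan curves, the Plateau-Douglas problem is to span them by a surface which has least area among those of a given genus. It was studied in Euclidean space by Douglas \cite{Dou39}, Shiffman \cite{Shi39} and Courant \cite{Cou40}, and in Riemannian manifolds by Jost \cite{Jos85} and Tomi-Tromba \cite{TT88}. After Lytchak-Wenger \cite{LW17} had treated discs in proper metric spaces, Fitzi-Wenger \cite{FW21} solved the problem for every genus in proper metric spaces with a local quadratic isoperimetric inequality.

The proof in \cite{FW21} excludes three kinds of degeneration: concentration of the boundary values, short closed geodesics, and short geodesic arcs. In each case the surface is cut and the resulting holes are filled by means of the isoperimetric inequality. Holes which reach the boundary require in addition a filling lemma from \cite{LW18} for curves that are not Sobolev. The parametrization comes from an inner variation argument and two successive minimizations.

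Fitzi-Wenger \cite{FW20} later replaced the inner variation by a version of Morrey's $\varepsilon$--conformality lemma, which they proved using the Beltrami equation. Soultanis-Wenger \cite{SW22} treated the problem in homotopy classes. Creutz-Fitzi \cite{CF23} removed the isoperimetric hypothesis by running the constructions of \cite{FW21} in thickenings of the space which satisfy it. A recent approach of Lytchak-Stadler \cite{LS26} avoids Sobolev maps, but concerns discs in spaces with an upper curvature bound.

In this note we give a direct proof in which no curve has to be filled.

\subsection{Statement of results}
All surfaces are smooth, compact and orientable. They may be disconnected, in which case the genus is the sum of the genera of the components. Let $X$ be a proper metric space, meaning that its closed bounded sets are compact, and let $\Gamma\subset X$ be a union of $k\geq 1$ disjoint Jordan curves. For a surface $N$ with $k$ boundary circles, $\Lambda(N,\Gamma,X)$ is the set of $u\in W^{1,2}(N,X)$ whose trace agrees almost everywhere with a uniform limit of homeomorphisms $\partial N\to\Gamma$. Put
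$$a(N,\Gamma,X):=\inf\{\Area(u): u\in\Lambda(N,\Gamma,X)\},$$
with $\inf\emptyset=\infty$. The notions from Sobolev theory are recalled in Section~\ref{sec:prelim}.

Fix $p\geq 0$. Let $\cM$ be the family of surfaces with $k$ boundary circles, genus at most $p$, and no closed component. It is finite up to diffeomorphism. Let $M\in\cM$ be the connected surface of genus $p$. A \emph{reduction} of $M$ is a member of $\cM$ which either is connected and has genus less than $p$, or has exactly two components and genus $p$. We write
$$a_p:=a(M,\Gamma,X),\qquad \hat a_p:=\min_{N\in\cM}a(N,\Gamma,X),$$
and let $a_p^*$ be the infimum of $a(N,\Gamma,X)$ over the reductions $N$ of $M$. The \emph{Douglas condition} is the inequality $a_p<a_p^*$.

\begin{thm}\label{thm:Douglas}
Let $X$ be a proper metric space and $\Gamma\subset X$ a union of $k\geq1$ disjoint rectifiable Jordan curves. If $a_p<a_p^*$, then some $u\in\Lambda(M,\Gamma,X)$ has area $a_p$ and is infinitesimally isotropic with respect to some Riemannian metric $g$ on $M$.
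\end{thm}

This is \cite[Theorem 1.2]{FW21} without its isoperimetric hypothesis. In this generality the statement is due to Creutz-Fitzi \cite[Theorem 1.2]{CF23}. We deduce it from the following theorem, which contains \cite[Theorem 1.3]{FW21} and in which the curves need not be rectifiable.

\begin{thm}\label{thm:bounded}
Let $X$ be a proper metric space and $\Gamma\subset X$ a union of $k\geq1$ disjoint Jordan curves. If $\hat a_p<\infty$, then there are $N\in\cM$ and $u\in\Lambda(N,\Gamma,X)$ such that $u$ has area $\hat a_p$ and is infinitesimally isotropic with respect to some Riemannian metric $g$ on $N$.
\end{thm}

Isotropy depends only on the conformal class of $g$. Hence in both theorems $g$ may be taken to have geodesic boundary and curvature $-1$, $0$ or $1$ on each component. We work with the Hausdorff area, but the proofs apply unchanged to every definition of volume with quasi-convex $2$--volume densities in the sense of \cite{LW17}.

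\subsection{Elements of proof}
We embed $X$ in $\ell^\infty$ and allow competitors to miss both $X$ and $\Gamma$ by a small amount. In $\ell^\infty$ a ball of radius $\delta$ can be collapsed to a point by a $1$--Lipschitz map which moves no point further than $\delta$. A competitor which is almost constant on a loop can therefore be made constant on it at no cost in area, and then it descends to a surface of simpler topology. On the simplest surface that realizes the relaxed infimum, such loops must consequently bound discs. Combined with the length-area inequality, this shows that neither the conformal structures nor the boundary values degenerate. We then minimize energy among almost minimizers of area, and the limit solves the problem.

Several ideas are borrowed. Shrinking a small ball of the target to a point is Courant's pinching device in Euclidean space \cite{Cou50}, and Lemma~\ref{lem:pinch} is a form of his condition of cohesion. Competitors in spaces close to $X$, combined with a descent on the topological type, appear in \cite{CF23}. The use of the collar and Mumford theorems on the doubled surface, and the choice of a surface of maximal Euler characteristic, are as in \cite{FW21}. Minimizing energy under a constraint on area goes back to \cite{LW17}; see also \cite{SW22}. Lemma~\ref{lem:isotropy} is due to \cite{FW20}, and we prove it using only a partition of unity.

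Apart from basic properties of Sobolev maps, including the lower semi-continuity of area, we quote only classical theorems: uniformization, the collar theorem, Mumford compactness, and John's ellipse theorem. No result of \cite{FW20}, \cite{FW21} or \cite{CF23} is used, and neither is the solution of Plateau's problem for discs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $\overline D\subset\C$ for the closed unit disc and $\bar B(x,r)$ for closed balls. A surface $N$ with $m$ components, genus $q$ and $k$ boundary circles has Euler characteristic
\begin{equation}\label{eq:euler}
\chi(N)=2m-2q-k.
\end{equation}

A \emph{crosscut} of $N$ is a smooth embedded arc which meets $\partial N$ exactly at its endpoints, and does so transversally. A \emph{loop} is either a smooth simple closed curve in $N\setminus\partial N$, or the union of a crosscut and an arc of $\partial N$ with the same endpoints.

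A \emph{band of length $L$} is a smooth embedding $\psi\colon I\times[0,L]\to N$, where $I=\R/2\pi\Z$ or $I=[0,\pi]$, such that $\psi^{-1}(\partial N)=\partial I\times[0,L]$. Its \emph{leaves} are the curves $\psi(I\times\{t\})$, which are closed curves or crosscuts. The band is \emph{essential} if no leaf bounds a disc in $N$, either alone or together with an arc of $\partial N$. The domain of a band always carries the product metric.

\subsection{Sobolev maps into metric spaces}
We refer to \cite{KS93} and \cite[Sections 3--5]{LW17} for the following material. Let $(Y,d)$ be a complete metric space and $N$ a surface with a Riemannian metric $g$. A measurable, essentially separably valued map $u\colon N\to Y$ lies in $W^{1,2}(N,Y)$ if the functions $d(y,u(\cdot))$, $y\in Y$, lie in $W^{1,2}(N)$ and their gradients are dominated by a single $L^2$--function. At almost every $z\in N$ such a map has an approximate metric derivative $s_z=\apmd u_z$, which is a semi-norm on $T_zN$. Energy and area are defined by
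$$E_+^2(u,g):=\int_N\max_{g(v,v)=1}s_z(v)^2\,d\vol_g,\qquad \Area(u):=\int_N\jac(s_z)\,d\vol_g.$$
Here $\jac(s_z)$ is $\pi$ divided by the $g(z)$--area of $\{s_z\leq1\}$, and is zero if $s_z$ is degenerate. The semi-norm $s_z$ is \emph{isotropic} for an inner product $h$ if $s_z=0$, or if $s_z$ is a norm and the ellipse of largest area in $\{s_z\leq 1\}$ is round for $h$. The map $u$ is \emph{infinitesimally isotropic} with respect to $g$ if $s_z$ is isotropic for $g(z)$ almost everywhere.

Energy is conformally invariant. Area is independent of $g$ and invariant under biLipschitz changes of parameter. Postcomposing $u$ with a $1$--Lipschitz map does not increase $s_z$, and hence does not increase area.

The trace $\trace(u)$ on $\partial N$ is defined almost everywhere as the limit of $u$ along transversal segments. In the same way $u$ has a trace on either side of a smooth curve in $N$. Sobolev maps on two Lipschitz domains whose traces agree on the common boundary glue to a Sobolev map \cite[Theorem 1.12.3]{KS93}.

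Let $\psi$ be a band of length $L$. By Fubini's theorem and \cite[Proposition 4.10]{LW17}, for almost every $t$ the map $u_t:=u\circ\psi(\cdot,t)$ is represented by an absolutely continuous $W^{1,2}$--curve. This curve agrees with the traces of $u$ on both sides of the leaf, and its endpoints, if any, are the values of $\trace(u)$ at the endpoints of the leaf. The Cauchy-Schwarz inequality gives the length-area inequality
\begin{equation}\label{eq:length-area}
\int_0^L\operatorname{length}(u_t)^2\,dt\leq 2\pi\,E_+^2(u\circ\psi).
\end{equation}

We also need the standard compactness and semi-continuity theorem.

\begin{thm}\label{thm:Rellich}
Let $Y$ be proper and let $(N,g)$ have no closed component. Suppose that the maps $u_n\in W^{1,2}(N,Y)$ have bounded energies and that their traces take values in a fixed bounded set. Then a subsequence converges in $L^2$ and almost everywhere to some $u\in W^{1,2}(N,Y)$. Along this subsequence $\trace(u_n)\to\trace(u)$ in $L^2$, and
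$$\Area(u)\leq\liminf\Area(u_n),\qquad E_+^2(u,g)\leq\liminf E_+^2(u_n,g).$$
\end{thm}

Indeed, for fixed $y\in Y$ the functions $d(y,u_n(\cdot))$ are bounded in $L^2$ by the Poincar\'e inequality with boundary term. The convergence statements are then \cite[Theorems 1.13 and 1.12.2]{KS93}. The inequalities are \cite[Corollaries 5.8 and 5.7]{LW17}, applied on finitely many disjoint conformal coordinate discs which cover $N$ up to a null set.

\section{Bands, collars, and Mumford compactness}

We recall two classical facts about a closed connected surface $S$.

\smallskip
\emph{Collar theorem} \cite[Theorems 4.1.1 and 4.1.6]{Bus10}. For a hyperbolic metric on $S$, every primitive closed geodesic of length $\lambda<2\arsinh1$ is simple. Its collar, the open neighborhood of radius $\arsinh(1/\sinh(\lambda/2))$, is conformally a cylinder $\R/2\pi\Z\times(-R,R)$, where $R=R(\lambda)\to\infty$ as $\lambda\to0$. Distinct geodesics of this kind have disjoint collars.

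\smallskip
\emph{Mumford's theorem} \cite{Mum71}, in the symmetric form of \cite[Theorem 4.4.1]{DHT10}. Let $S$ be the double of a surface with boundary, with reflection $\iota$. Let $h_n$ be $\iota$--invariant hyperbolic metrics on $S$ whose closed geodesics have lengths bounded away from zero. Then there are diffeomorphisms $\varphi_n$, commuting with $\iota$ and preserving each half of $S$, such that a subsequence of $\varphi_n^*h_n$ converges smoothly to a metric.

\begin{prop}\label{prop:moduli}
Let $N$ be a surface without closed components, and let $g_n$ be Riemannian metrics on $N$. Suppose that, for some $L$, no $(N,g_n)$ contains an essential conformal band of length $L$. Then, along a subsequence, there are diffeomorphisms $\varphi_n$ of $N$ and metrics conformal to $\varphi_n^*g_n$ which converge smoothly to a metric $g$. On each component which is a disc, all these metrics may be taken to be the flat metric of $\overline D$.
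\end{prop}

\begin{proof}
We may assume that $N$ is connected, and we apply the uniformization theorem. If $N$ is a disc there is nothing more to prove. If $N$ is an annulus, then $(N,g_n)$ is conformally $\R/2\pi\Z\times[0,R_n]$. Its circles form essential conformal bands of every length less than $R_n$, and its segments form such bands of every length less than $2\pi^2/R_n$. So a subsequence of $R_n$ converges in $(0,\infty)$, which gives the claim.

Otherwise we may take each $g_n$ to be hyperbolic with geodesic boundary. The doubles of the $(N,g_n)$ are equivariantly diffeomorphic. By Mumford's theorem it suffices to bound the lengths of their closed geodesics from below. Suppose that one of the doubles contains a primitive closed geodesic $\sigma$ of length $\lambda<2\arsinh 1$ with $R(\lambda)>L$. Let $C$ be its collar. Then either $\iota C\cap C=\emptyset$ or $\iota C=C$.

In the first case $C$ misses the fixed set $\partial N$ of $\iota$, so $C$ or $\iota C$ lies in $N$. In the second case the connected set $C$ meets $\partial N$, so $\iota|_C$ is an anticonformal involution with a fixed point. Up to a rotation of the cylinder, it is thus $(s,t)\mapsto(s,-t)$ or $(s,t)\mapsto(-s,t)$, and $C\cap N$ is one of the two corresponding halves of $C$.

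In every case we obtain a conformal band of length $L$ in $N$ whose leaves, or the doubles of whose leaves, are homotopic to $\sigma$ or $\iota\sigma$. Closed geodesics are not contractible, so this band is essential. This is a contradiction.
\end{proof}

\section{Optimal metrics and isotropy}

\begin{lem}\label{lem:isotropy}
Let $Y$ be complete and $u\in W^{1,2}(N,Y)$. The infimum of $E_+^2(u,g)$ over all Riemannian metrics $g$ on $N$ is at most $2\Area(u)$. If it is attained at $g$, then $u$ is infinitesimally isotropic with respect to $g$.
\end{lem}

\begin{proof}
Choose a sequence $g_1,g_2,\dots$ which is uniformly dense in the Riemannian metrics on $N$. We use $g_1$ for all integrals, areas and jacobians. For an inner product $h$ on $T_zN$ put
$$F_z(h):=\frac{d\vol_h}{d\vol_{g_1}}\cdot\max_{h(v,v)=1}s_z(v)^2,\qquad f(z):=\inf_hF_z(h),$$
so that $E_+^2(u,g)=\int F_z(g(z))$. If $s_z\neq0$, then $F_z(h)$ is $\pi$ divided by the area of the largest $h$--round ball in $\{s_z\leq1\}$. Hence $F_z(h)=f(z)$ exactly when $s_z$ is isotropic for $h$, and $f(z)=0$ if $s_z$ is degenerate. By John's theorem, the unit ball of a norm lies in $\sqrt2$ times its largest inscribed ellipse, so $f(z)\leq2\jac(s_z)$. Both assertions therefore follow once we show that $\inf_gE_+^2(u,g)\leq\int f$.

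The integrable functions $f_m(z):=\min_{j\leq m}F_z(g_j(z))$ decrease to $f$, so $\int f_m\to\int f$. Fix $m$, and partition $N$ into measurable sets $S_1,\dots,S_m$ with $f_m(z)=F_z(g_j(z))$ on $S_j$. Given compact sets $K_j\subset S_j$, take a smooth partition of unity $\rho_1,\dots,\rho_m$ with $\rho_j=1$ on $K_j$, and let $g:=\sum\rho_jg_j$. Then $F_z(g(z))$ equals $f_m(z)$ on $\bigcup K_j$. Everywhere it is at most $Cf_1(z)$, where $C$ depends only on $g_1,\dots,g_m$. Thus
$$E_+^2(u,g)\leq\int_Nf_m+C\int_{N\setminus\bigcup K_j}f_1,$$
and the last term is arbitrarily small for suitable $K_j$.
\end{proof}

\section{Pinching approximate fillings}\label{sec:pinch}

Let $X$ and $\Gamma$ be as in Theorem~\ref{thm:bounded}, with $\hat a_p<\infty$. Since $X$ is separable, we may regard it as a subset of $\ell^\infty$.

\begin{defn}
An \emph{$\varepsilon$--filling} on $N\in\cM$ is a pair $(u,c)$ such that:
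\begin{enumerate}
\item[(i)] $u\in W^{1,2}(N,Y)$ for some set $Y\subset\ell^\infty$ which is proper as a metric space and lies in the closed $\varepsilon$--neighborhood of $X$;
\item[(ii)] $c\colon\partial N\to\Gamma$ is a homeomorphism with $\|\trace(u)-c\|\leq\varepsilon$ almost everywhere.
\end{enumerate}
\end{defn}

Every $u\in\Lambda(N,\Gamma,X)$ is part of an $\varepsilon$--filling for each $\varepsilon>0$. Hence the numbers
$$b(N):=\sup_{\varepsilon>0}\ \inf\{\Area(u):(u,c)\text{ is an $\varepsilon$--filling on }N\},\qquad b:=\min_{N\in\cM}b(N)$$
satisfy $b\leq\hat a_p$. From now on we fix a surface $N\in\cM$ of largest Euler characteristic among those with $b(N)=b$. Since $\cM$ is finite, there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
\Area(u')>b+\delta\ \text{ for every $2\delta$--filling $(u',c')$ on any $N'\in\cM$ with }\chi(N')>\chi(N).
\end{equation}
We call an $\varepsilon$--filling on $N$ \emph{$\varepsilon$--minimal} if its area is at most $b+\varepsilon$. Such fillings exist for every $\varepsilon>0$, and they remain $\varepsilon$--minimal when $\varepsilon$ is increased.

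\begin{lem}\label{lem:pinch}
Let $(u,c)$ be $\delta$--minimal and let $\sigma$ be a loop in $N$. If the traces of $u$ along $\sigma$ lie almost everywhere in a ball $\bar B(x,\delta)\subset\ell^\infty$, then $\sigma$ bounds a disc in $N$.
\end{lem}

\begin{proof}
Define $T\colon\ell^\infty\to\ell^\infty$ by
$$T(y)_i:=y_i-\max\{-\delta,\min\{\delta,y_i-x_i\}\}.$$
This map is $1$--Lipschitz, moves points by at most $\delta$, and sends $\bar B(x,\delta)$ to $x$. The first two properties imply that it takes proper metric subspaces to proper ones. Hence $(T\circ u,c)$ is a $2\delta$--filling of area at most $b+\delta$, and the traces of $T\circ u$ along $\sigma$ are equal to $x$.

If $\sigma$ lies in the interior, cut $N$ along $\sigma$ and cap both new circles with discs. Extend $T\circ u$ over the caps by the constant $x$.

If $\sigma=\alpha\cup\gamma$, with $\alpha$ a crosscut and $\gamma\subset\partial N$, cut $N$ along $\alpha$ and round the corners by a biLipschitz homeomorphism. As $N$ is orientable, the boundary circle containing $\gamma$ splits into two circles. One consists of $\gamma$ and a copy of $\alpha$. Cap it with a disc, and extend $T\circ u$ by the constant $x$. In the other circle, the second copy $\alpha'$ of $\alpha$ has taken the place of $\gamma$. On $\alpha'$ define $c$ by transporting $c|_\gamma$ with a homeomorphism $\alpha'\to\gamma$ that respects the endpoints. Since $c(\gamma)\subset\bar B(x,2\delta)$, condition (ii) holds on $\alpha'$ with $\varepsilon=2\delta$.

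In both cases the new surface has $k$ boundary circles, Euler characteristic $\chi(N)+2$, and at most one more component than $N$. By \eqref{eq:euler} its genus is at most $p$. Suppose that $\sigma$ does not bound a disc. Then a closed component, if one has appeared, is not a sphere, and deleting it does not decrease the Euler characteristic. We are left with a $2\delta$--filling of area at most $b+\delta$ on some $N'\in\cM$ with $\chi(N')>\chi(N)$. This contradicts \eqref{eq:delta}.
\end{proof}

\begin{lem}\label{lem:band}
For all $K,\theta>0$ there are $\varepsilon,L>0$ as follows. Let $(u,c)$ be $\varepsilon$--minimal, and let $\psi$ be a band of length $L$ in $N$ with $E_+^2(u\circ\psi)\leq K$. Then some leaf of $\psi$ bounds a disc, either alone or together with an arc $\gamma\subset\partial N$ satisfying $\diam c(\gamma)\leq\theta$.
\end{lem}

\begin{proof}
We may assume that $\theta\leq\delta/2$. Choose $\varepsilon\leq\delta/4$ so small that any two distinct points of $\Gamma$ at distance at most $3\varepsilon$ are the endpoints of an arc in $\Gamma$ of diameter at most $\theta$. Put $L:=2\pi K/\varepsilon^2$.

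By \eqref{eq:length-area}, the curve $u_t$ has length at most $\varepsilon$ for a set of $t$ of positive measure. Pick such a $t$ outside the exceptional null sets, and let $x:=u_t(0)$. If the corresponding leaf $\alpha$ is closed, Lemma~\ref{lem:pinch} applies to it.

If $\alpha$ is a crosscut, then the values of $c$ at its endpoints are within $\varepsilon$ of the endpoints of $u_t$, and so within $3\varepsilon$ of each other. Hence the endpoints of $\alpha$ bound an arc $\gamma\subset\partial N$ with $\diam c(\gamma)\leq\theta$. On $\gamma$ the trace of $u$ is within $2\varepsilon+\theta\leq\delta$ of $x$. Lemma~\ref{lem:pinch} now applies to the loop $\alpha\cup\gamma$.
\end{proof}

\section{Proof of the main results}

We keep the notation of Section~\ref{sec:pinch}.

\begin{prop}\label{prop:limit}
Let $(u_n,c_n)$ be $\varepsilon_n$--minimal, where $\varepsilon_n\to0$, and let $g_n$ be metrics on $N$ with $E_+^2(u_n,g_n)\to e<\infty$. Then there are $u\in\Lambda(N,\Gamma,X)$ and a metric $g$ on $N$ with $\Area(u)\leq b$ and $E_+^2(u,g)\leq e$.
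\end{prop}

\begin{proof}
We pass to subsequences without changing notation. Since energy is conformally invariant, Lemma~\ref{lem:band} gives a length $L$ such that, for large $n$, the surface $(N,g_n)$ contains no essential conformal band of length $L$. By Proposition~\ref{prop:moduli} we may assume, after composing $u_n$ and $c_n$ with diffeomorphisms and changing $g_n$ conformally, that $g_n$ converges smoothly to a metric $g$. Then $E_+^2(u_n,g)\to e$.

On each component which is a disc, the metrics are those of $\overline D$. Composing with M\"obius transformations, we arrange that $c_n$ maps the three cube roots of unity onto a triple in $\Gamma$ which does not depend on $n$.

We claim that the $c_n$ are equi-continuous. Let $z\in\partial N$, and let $\theta>0$ be smaller than the distance between any two points of the same triple. Use a smooth chart to identify a small neighborhood of $z$ with the half-disc $\{w\in\overline D:\operatorname{Im}w\geq0\}$, so that $z=0$. If $z$ lies in a disc component, we take this neighborhood to contain at most one cube root of unity. The map $\psi(s,t):=\exp(-t+is)$ on $[0,\pi]\times[0,\infty)$ is conformal in the chart. It therefore restricts to bands of every length, on which the energies of the maps $u_n\circ\psi$ are bounded by one constant $K$.

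Let $\varepsilon$ and $L$ be given by Lemma~\ref{lem:band} for $K$ and $\theta$. For each large $n$, some half-circle $\alpha$ of radius $r\geq \exp(-L)$ bounds a disc together with an arc $\gamma\subset\partial N$ satisfying $\diam c_n(\gamma)\leq\theta$. This arc is either $[-r,r]$ or the complementary arc of the boundary circle. In the second case, the component of $z$ is the union of two discs glued along $\alpha$, and so is itself a disc. But then $\gamma$ contains two cube roots of unity, contrary to the choice of $\theta$. Thus $\gamma=[-r,r]$. So for all large $n$ the oscillation of $c_n$ on $[-\exp(-L),\exp(-L)]$ is at most $\theta$, which proves the claim. By the Arzel\`a-Ascoli theorem we may assume that $c_n$ converges uniformly to a map $c$.

Let $Y_n$ be the target of $u_n$. The space $Y:=X\cup\bigcup_nY_n$ is proper. Indeed, a bounded sequence in $Y$ has a subsequence which either stays in one $Y_n$ or has distance to $X$ tending to zero. Theorem~\ref{thm:Rellich} now yields a limit $u\in W^{1,2}(N,Y)$ with $\Area(u)\leq b$ and $E_+^2(u,g)\leq e$. As $\varepsilon_n\to0$, the map $u$ takes values in $X$ almost everywhere and $\trace(u)=c$. Hence $u\in\Lambda(N,\Gamma,X)$.
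\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Put
$$e:=\sup_{\varepsilon>0}\ \inf\{E_+^2(v,h):(v,c)\text{ is $\varepsilon$--minimal, $h$ is a metric on }N\}.$$
The infimum is non-increasing in $\varepsilon$, and by Lemma~\ref{lem:isotropy} it is at most $2(b+\varepsilon)$. So $e$ is finite, and there are $\frac1n$--minimal fillings $(u_n,c_n)$ and metrics $g_n$ with $E_+^2(u_n,g_n)\to e$. Let $u$ and $g$ be given by Proposition~\ref{prop:limit}. Then
$$\hat a_p\leq\Area(u)\leq b\leq\hat a_p.$$
In particular, $u$ is part of an $\varepsilon$--minimal filling for every $\varepsilon>0$. It follows that $E_+^2(u,h)\geq e\geq E_+^2(u,g)$ for every metric $h$. By Lemma~\ref{lem:isotropy}, $u$ is infinitesimally isotropic with respect to $g$.
\end{proof}

To pass to Theorem~\ref{thm:Douglas} we join components by tubes of zero area. That this can be done without raising the infimal area is remarked in \cite[Section 1.2]{FW21} and \cite[Section 3.1]{CF23}.

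\begin{lem}\label{lem:tube}
Suppose that any two points of $\Gamma$ are joined by a rectifiable curve in $X$. Let $P\in\cM$ and $u\in\Lambda(P,\Gamma,X)$, and let $P'$ arise from $P$ by replacing two components $P_1,P_2$ with their connected sum. Then $\Lambda(P',\Gamma,X)$ contains a map with the same area as $u$.
\end{lem}

\begin{proof}
For $i=1,2$ choose a crosscut of $P_i$ along which both traces of $u$ are given by a $W^{1,2}$--curve with endpoints in $\Gamma$. Almost every leaf of a band of crosscuts will do. Let $J_i$ be a compact subarc in the interior of this crosscut, identified with $[0,1]$, and let $f_i\colon[0,1]\to X$ be the restriction of the curve to $J_i$. The points $f_1(1)$ and $f_2(0)$ are joined to $\Gamma$, and hence to each other, by rectifiable curves. So there is $f\in W^{1,2}([0,3],X)$ with $f(t)=f_1(t)$ and $f(t+2)=f_2(t)$ for $t\in[0,1]$.

Slit $P_i$ open along $J_i$. Halving the angle at the two tips shows that the result is biLipschitz equivalent to $P_i$ minus an open disc. On the new boundary circle the trace of $u$ is $f_i\circ\tau$, where $\tau\colon S^1\to[0,1]$ runs through $[0,1]$ and back at constant speed. Join the two new circles by the cylinder $S^1\times[0,2]$, and on it use the map
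$$(s,t)\mapsto f(\tau(s)+t).$$
Up to the biLipschitz shear $(s,t)\mapsto(s,\tau(s)+t)$, this is a $W^{1,2}$--map depending on only one variable. It is therefore Sobolev and has zero area. Its traces are $f_1\circ\tau$ and $f_2\circ\tau$, so it glues with $u$ to give the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Douglas}]
The Douglas condition gives $a_p<\infty$, so $\Lambda(M,\Gamma,X)$ contains a map $v$. As $M$ is connected, any two of its boundary circles are joined by a band of crosscuts. The map $v$ sends almost every leaf of this band to a rectifiable curve joining the corresponding Jordan curves. These are themselves rectifiable, so the hypothesis of Lemma~\ref{lem:tube} holds.

Since $\hat a_p\leq a_p<\infty$, Theorem~\ref{thm:bounded} provides $N$, $u$ and $g$ with $\Area(u)=\hat a_p$. Suppose that $N$ is not diffeomorphic to $M$. If its genus is less than $p$, apply Lemma~\ref{lem:tube} until one component remains. If its genus is $p$, then it is disconnected, and we apply the lemma until two components remain. Either way we reach a reduction of $M$, and so
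$$a_p^*\leq\Area(u)=\hat a_p\leq a_p,$$
contrary to the Douglas condition. Hence we may take $N=M$. Then $a_p\leq\Area(u)=\hat a_p\leq a_p$, and $u$ and $g$ are as required.
\end{proof}

\end{document}
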